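\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ot}{\otimes}
\newcommand{\del}{\partial}
\newcommand{\mm}{\mathfrak m}
\newcommand{\TT}{\mathcal T}
\newcommand{\II}{\mathcal I}
\newcommand{\BB}{\mathcal B}
\newcommand{\SG}{\mathfrak S}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Alt}{Alt}

\begin{document}

\title[Invariant mixed forms]{Generators for the invariant mixed forms\\ of a reflection group}
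\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a complex reflection group $W$ acting on $V$, Reiner and Shepler found generators for the invariants in $S(V^*)\ot\wedge V^*\ot V$, and a basis over an exterior algebra when $W$ is a duality group. We replace the last factor $V$ by its whole exterior algebra.

For every complex reflection group, we prove that the algebra $(S(V^*)\ot\wedge V^*\ot\wedge V)^W$ is generated by the basic invariants, the basic derivations, and their exterior derivatives. For coincidental groups, we show that the summand with factor $\wedge^rV$ is free over the exterior algebra that omits the $r$ highest generators, and we give a basis. This freeness characterizes the coincidental groups.
\end{abstract}

\maketitle

\section{Introduction}

Solomon~\cite{Solomon} proved that the invariant differential forms of a complex reflection group are generated by the invariant polynomials and their differentials. Orlik and Solomon~\cite{OS} proved that its invariant polyvector fields are generated by the invariant polynomials and derivations. Reiner and Shepler~\cite{RS} began to combine the two settings by allowing one vector factor alongside any number of covector factors. We allow any number of each, and show that no further generators appear.

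\subsection*{Mixed forms}
Let $W$ be a finite reflection group on $V=\CC^\ell$. Fix dual bases $x_i$ of $V^*$ and $y_i$ of $V$, and put $S=\CC[x_1,\ldots,x_\ell]$. Choose basic invariants $f_1,\ldots,f_\ell$ of degrees $d_1\le\cdots\le d_\ell=h$, with exponents $e_i=d_i-1$. Choose basic derivations $\theta_1,\ldots,\theta_\ell$, that is, a homogeneous $S^W$-basis of $E=(S\ot V)^W$. We list their degrees in increasing order, $e_1^*\le\cdots\le e_\ell^*$. An irreducible $W$ is a \emph{duality group} if $e_i+e^*_{\ell+1-i}=h$ for all $i$. A duality group is \emph{coincidental} if its degrees form an arithmetic progression.

We regard $S\ot\wedge V^*\ot\wedge V$ as the exterior algebra over $S$ on $dx_1,\ldots,dx_\ell,y_1,\ldots,y_\ell$, with the odd derivation $d=\sum_i dx_i\,\del/\del x_i$. Write
$$
M_{m,r}=(S\ot\wedge^mV^*\ot\wedge^rV)^W,\qquad M_r=\bigoplus_m M_{m,r},\qquad M=\bigoplus_r M_r,
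$$
and let $R_r=\bigwedge_{S^W}\{df_1,\ldots,df_{\ell-r}\}$. Solomon's theorem says that $M_0=R_0$.

\subsection*{Earlier work}
The two main results of \cite{RS} concern $r=1$.
\begin{itemize}
\item[(RS1)] For a duality group, $M_1$ is $R_1$-free on $\theta_1,\ldots,\theta_\ell,d\theta_1,\ldots,d\theta_\ell$.
\item[(RS2)] For any reflection group, these $2\ell$ elements generate $M_1$ over $R_0$.
\end{itemize}
De Concini and Papi~\cite{DP} refined (RS1) for real groups, and Hanson and Shepler~\cite{HS} studied $M_1$ in positive characteristic. The case $r=\ell$ is covered by Shepler's work on semi-invariant forms~\cite{Shepler}.

For general $r$, the closest work is that of Reiner, Shepler and Sommers~\cite{RSS}. They computed the Hilbert series of $M$ case by case and found a product formula for coincidental groups. For those groups they also conjectured a basis built from differential operators, which they verified in rank two and for $H_3,G_{25},G_{26},G_{32}$. We know of no earlier generating set for $M$ that applies to all reflection groups, or to all real ones.

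\subsection*{Main theorems}
Our first theorem extends (RS2) to every $r$. The elements $d\theta_j$ are even, so they may be repeated in a product.

\begin{theorem}\label{generation}
For every complex reflection group $W$, the algebra $(S\ot\wedge V^*\ot\wedge V)^W$ is generated by the $4\ell$ elements
$$f_i,\quad df_i,\quad\theta_i,\quad d\theta_i\qquad(1\le i\le\ell).$$
\end{theorem}

Our second theorem extends (RS1) and determines where the extension holds.

\begin{theorem}\label{freeness}
Let $W$ be irreducible of rank $\ell\ge2$.
\begin{enumerate}
\item[(a)] If $W$ is coincidental, then for $0\le r\le\ell$ the module $M_r$ is $R_r$-free on the products
$$
d\theta_{j_1}\cdots d\theta_{j_k}\,\theta_{i_1}\cdots\theta_{i_{r-k}}
$$
with $0\le k\le r$, $\ 1\le j_1\le\cdots\le j_k\le\ell-r+1$, and $1\le i_1<\cdots<i_{r-k}\le\ell$.
\item[(b)] If $M_1$ is $R_1$-free, then $W$ is a duality group. If in addition $M_2$ is $R_2$-free, then $W$ is coincidental.
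\end{enumerate}
\end{theorem}

For the other duality groups, Corollary~\ref{graded} describes $S^W$-bases of $M$ in terms of a commutative algebra of dimension $\ell$.

Our proof of Theorem~\ref{generation} is case-free for real groups. For the others it uses the Shephard--Todd classification and Haiman's $n!$ theorem. It needs no computer calculation beyond the one for $G_{31}$ already made in \cite{RS}.

\begin{example}
For $W=H_3$, the module $M_2$ is free over $\bigwedge_{S^W}\{df_1\}$ on the twelve elements
$$
\theta_i\theta_{i'}\ \ (i<i'),\qquad d\theta_1\,\theta_i,\quad d\theta_2\,\theta_i,\qquad (d\theta_1)^2,\quad d\theta_1\,d\theta_2,\quad(d\theta_2)^2 .
$$
For $W=F_4$, such quadratic products still generate $M_2$ over $R_0$, but $M_2$ is not $R_2$-free.
\end{example}

\subsection*{Outline}
Section~\ref{implications} records two consequences. Section~\ref{reduction} reduces Theorem~\ref{generation} to a range of bidegrees, and Section~\ref{real} proves it for real groups. Section~\ref{duality} turns the problem for duality groups into linear algebra, which is carried out in Section~\ref{linear}. Section~\ref{G31} treats $G_{31}$. The main theorems are proved in Sections~\ref{proof1} and~\ref{proof2}, and Section~\ref{questions} poses some questions. The monomial groups are left to the appendix.

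\section{Implications of the main theorems}\label{implications}

\subsection*{Superspace coinvariants}
Let $SR_W$ be the quotient of $S\ot\wedge V^*$ by the ideal generated by the $f_i$ and $df_i$. Theorem~\ref{generation} says that $(SR_W\ot\wedge^rV)^W$ is spanned by the $r$-fold products of the $\theta_i$ and $d\theta_j$. So for every $W$, the representation $\wedge^rV^*$ occurs in $SR_W$ only in exterior degrees at most $r$.

\subsection*{The product formula}
Let $W$ be coincidental. Sum over the basis in Theorem~\ref{freeness}(a), letting $q$ mark polynomial degree and $t$ mark $m$. The $q$-binomial theorem gives
$$
\frac{\Hilb(M_r;q,t)}{\Hilb(S^W;q)}=\sigma_r(q^{e_1^*},\ldots,q^{e_\ell^*})\prod_{i=1}^r(1+q^{-e_i^*}t)\prod_{i=1}^{\ell-r}(1+q^{e_i}t),
$$
where $\sigma_r$ is the elementary symmetric function. This is \cite[Thm.~1.1]{RSS}, which our proofs do not use.

\section{Degree sums and a reduction}\label{reduction}

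Let $B\subseteq M$ be the subalgebra generated by the $f_i,df_i,\theta_i,d\theta_i$, and put $Q=M/B$. The algebra $B$ is generated by $S^W$, $E$ and their images under $d$, so it is $d$-stable and independent of choices. By \cite{Solomon}, \cite{OS} and (RS2),
\begin{equation}\label{known}
Q_{m,r}=0\qquad\text{if } m=0\text{ or }r\le1.
\end{equation}
From now on $W$ is irreducible, $\mm=S^W_+$, $K=\operatorname{Frac}(S^W)$, and \emph{degree} means polynomial degree. We write $\theta_E=\sum x_iy_i$ for the Euler derivation, $N=\sum e_i$, and $N^*=\sum e_i^*$.

\subsection*{Coordinates on the orbit space}
Let $\tau_1,\ldots,\tau_\ell$ be the rational vector fields dual to $df_1,\ldots,df_\ell$, so that $\deg\tau_i=-e_i$. Let $T=\bigoplus S^W\tau_i$. Since $\theta_j=\sum_k\theta_j(f_k)\tau_k$, we have $E\subseteq\mm T$. The determinant of the \emph{Saito matrix} $(\theta_j(f_k))_{k,j}$ is the discriminant $\Delta$. It is squarefree in $S^W$, has degree $N+N^*$, and vanishes exactly on the reflecting hyperplanes \cite[Ch.~6]{OT}.

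Let $\Lambda$ be the exterior algebra over $\CC$ on the $df_i$ and $\tau_i$. Then
\begin{equation}\label{sandwich}
\Delta^\ell\,(S^W\ot\Lambda)\subseteq B\subseteq M\subseteq S^W\ot\Lambda .
\end{equation}
The first inclusion holds because $\Delta T\subseteq E$. For the last, contract an element of $M_{m,r}$ with $r$ of the $df_i$ and apply Solomon's theorem.

We view $M_{1,1}$ as a ring of endomorphisms of $T$, letting $\psi\,\theta$ act by $v\mapsto\psi(v)\theta$ for a $1$-form $\psi$. It preserves $E$ and contains the ideal $F=M_{1,0}M_{0,1}=\Hom_{S^W}(T,E)$.

\subsection*{Degree sums}
The module $M_{m,r}$ is $S^W$-free of rank $\binom\ell m\binom\ell r$. By the Gutkin--Opdam lemma \cite[Lem.~4.3]{RS}, the degrees in a homogeneous basis sum to
\begin{equation}\label{degsum}
N\tbinom{\ell-1}{m-1}\tbinom{\ell-1}{r}+N^*\tbinom{\ell-1}{m}\tbinom{\ell-1}{r-1}.
\end{equation}
Taking a determinant shows that $\binom\ell m\binom\ell r$ homogeneous, $K$-independent elements of $M_{m,r}$ have degree sum at least \eqref{degsum}, with equality exactly when they form a basis.

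\subsection*{Second order operators}
Let $D$ be a differential operator of order at most two with $D(1)=0$. Then $D(a_1\cdots a_s)$ is a combination of the $D(a_i)$ and $D(a_ia_j)$, each multiplied by the remaining factors. Hence
\begin{equation}\label{second}
DB\subseteq B\quad\text{if}\quad D(a),\,D(ab)\in B\ \text{ for all generators }a,b\text{ of }B.
\end{equation}

\begin{lemma}\label{neighbors}
\begin{enumerate}
\item[(a)] If $m+r\ge\ell$, then $M_{m,r}=(d\theta_E)^{m+r-\ell}M_{\ell-r,\ell-m}$.
\item[(b)] If $Q_{m-1,r}=Q_{m+1,r}=0$, then $Q_{m,r}=0$.
\item[(c)] If $r<\ell$ and $Q_{m,r-1}=Q_{m,r+1}=0$, then $Q_{m,r}=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is the linear hard Lefschetz theorem for $d\theta_E=\sum dx_i\,y_i$.

For (b), we may assume $m\ge1$. Contraction $\iota$ of forms with $\theta_E$ is a derivation preserving $B$. On elements of degree $j$ in $M_{m,r}$ we have $d\iota+\iota d=j+m\ne0$, and by hypothesis the left side takes values in $B$.

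For (c), let $\delta=\sum_i\del^2/\del x_i\del y_i$. It is $W$-equivariant and lowers $r$ by one, so it preserves $B$ by \eqref{known} and \eqref{second}. Now argue in the same way with the identity $\delta\theta_E+\theta_E\delta=j+\ell-r$.
\end{proof}

\begin{corollary}\label{range}
To prove $Q=0$, it suffices to prove $Q_{m,r}=0$ for $m\ge1$, $r\ge2$ and $m+r\le\ell-1$. In particular, $Q=0$ when $\ell\le3$.
\end{corollary}

\begin{proof}
With \eqref{known}, the hypothesis covers $m+r<\ell$. Then (a) covers $m+r>\ell$, and (b) covers $m+r=\ell$.
\end{proof}

\section{Real reflection groups}\label{real}

We show that the Laplacian preserves $B$. The passage from the Laplacian to other invariant operators by commutators is a classical device; compare \cite{Wallach}.

\begin{proposition}\label{realcase}
If $W$ is real, then $Q=0$.
\end{proposition}

\begin{proof}
Use orthonormal real coordinates. The odd derivation $d'=\sum y_i\,\del/\del x_i$ is $W$-equivariant, and we may take $\theta_i=d'f_i$. Thus $B$ is generated by the $f_i,df_i,d'f_i,dd'f_i$, and is $d'$-stable.

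Let $D=\sum\del^2/\del x_i^2$, and let $a,b$ be generators. By \eqref{known}, $D(a)\in B$, and $D(ab)\in B$ unless both $a$ and $b$ lie in $M_1$. In that case $a=d'a_0$ with $a_0\in M_0$, and $d'b=0$. So $D(ab)=d'D(a_0b)\in d'B\subseteq B$. By \eqref{second}, $DB\subseteq B$.

Let $g=\Delta^\ell$, scaled to have real coefficients, and let $k=\deg g$. Both $D$ and multiplication by $g$ preserve $B$. Hence so does $(\operatorname{ad}D)^k(g)=2^kk!\,g(\del)$.

For the Hermitian form $\la p,p'\ra=(\bar p(\del)p')(0)$ on $S$, the operator $g(\del)$ is adjoint to multiplication by $g$. So $p\mapsto g(\del)(gp)$ is positive definite, and hence bijective, on each graded piece of $S$. It is equivariant, so it is also bijective on $M$. By \eqref{sandwich},
$$M=g(\del)(gM)\subseteq g(\del)B\subseteq B.\qedhere$$
\end{proof}

\section{The algebra attached to a duality group}\label{duality}

In this section $W$ is a duality group. Let $\TT$ be the image of $M_{1,1}$ in $\End(T/\mm T)$, and let $\lambda_j\in\TT$ be the image of $d\theta_j$. This algebra is closely related to the multiplication of vector fields on $V/W$ given by the flat structure; see \cite{GMS} for real groups and \cite{KMS} for duality groups. We derive what we need directly from (RS1).

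\begin{lemma}\label{algebra}
The graded algebra $\TT$ is commutative with basis $\lambda_1,\ldots,\lambda_\ell$. Evaluation at $\tau_\ell$ gives a surjection $M_{1,1}\to T$ and a bijection $\TT\to T/\mm T$.
\end{lemma}

\begin{proof}
By (RS1), $M_{1,1}$ has a basis consisting of the $d\theta_j$ and the $df_i\,\theta_j$ with $i<\ell$. The latter kill $\tau_\ell$. Since $M_{1,1}$ spans $\End_K(K\ot T)$, the $d\theta_j(\tau_\ell)$ are $K$-independent. Their degrees are $e_j^*-h=-e_{\ell+1-j}$, so they form a basis of $T$. As $F$ acts by zero on $T/\mm T$, this proves everything except commutativity.

It also shows that an element of $M_{1,1}$ killing $\tau_\ell$ lies in $F$. If $\phi(\tau_\ell)=\theta\in E$, then $\phi-df_\ell\,\theta$ kills $\tau_\ell$, so $\phi\in F$. Thus $M_{1,1}/F$ embeds in $\End(T/E)$.

The module $T/E$ is the cokernel of a square matrix with squarefree determinant $\Delta$. It therefore embeds in the sum of its localizations at the prime factors of $\Delta$, each of which has length one. So $\End(T/E)$ is commutative, and hence so is $\TT$.
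\end{proof}

Identify $T/\mm T$ with $\TT$, and let $u_i\in\TT$ correspond to $\tau_i$. Then $\deg u_i=h-d_i$ and $u_\ell=1$. Euler's identity gives $d\theta_j(\theta_E)=e_j^*\theta_j$ and $\theta_E=\sum d_if_i\tau_i$. Therefore
\begin{equation}\label{euler}
e_j^*\,\theta_j\equiv\sum_i d_if_i\cdot\lambda_ju_i\pmod{\mm^2T}.
\end{equation}

\subsection*{A criterion for generation}
We now have $\Lambda=\wedge\TT^*\ot\wedge\TT$. Write $\eta_g$ for $g\in\TT$ regarded as an element of $\Lambda$. For a basis $\{p\}$ of $\TT$ with dual basis $\{\xi_p\}$, put
$$\omega_g=\sum_p\xi_p\,\eta_{gp}.$$
This is multiplication by $g$, so it does not depend on the basis. Let $\II\subset\Lambda$ be the ideal generated by all $\omega_g$.

A \emph{product of order $k$} is a monomial in the $df_i,\theta_i,d\theta_j$ with $k$ factors of the last kind. Its \emph{symbol} in $\Lambda$ is obtained by the substitutions $\theta_i\mapsto\eta_{\lambda_i}$ and $d\theta_j\mapsto\omega_{\lambda_j}$. Put $c_{m,r}=\ell\binom{\ell-1}{m-1}\binom{\ell-1}{r-1}$.

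\begin{proposition}\label{criterion}
Let $\BB\subset M_{m,r}$ be a set of products whose symbols form a basis of $\Lambda_{m,r}$ and whose orders sum to at least $c_{m,r}$. Then $\BB$ is an $S^W$-basis of $M_{m,r}$. In particular, $Q_{m,r}=0$ whenever
\begin{equation}\label{star}
\sum_{k\ge1}\dim\II^k_{m,r}\ge c_{m,r}.
\end{equation}
\end{proposition}

\begin{proof}
Specialize $f_1=\cdots=f_{\ell-1}=0$ and $f_\ell=t$ in $S^W\ot\Lambda$. Then $d\theta_j$ becomes $\omega_{\lambda_j}+O(t)$. By \eqref{euler}, $\theta_j$ becomes $(h/e_j^*)\,t\,\eta_{\lambda_j}+O(t^2)$. So a product of order $k$ has lowest term a nonzero multiple of $t^{r-k}$ times its symbol.

The determinant of $\BB$ in the monomial basis of $S^W\ot\Lambda_{m,r}$ is homogeneous. By the last paragraph it is nonzero and has degree $hs$, where
$$s\le r\tbinom\ell m\tbinom\ell r-c_{m,r}=\ell\tbinom{\ell-1}m\tbinom{\ell-1}{r-1}.$$
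The degrees of the monomials in the $df_i$ and $\tau_i$ sum to $N\big[\binom{\ell-1}{m-1}\binom{\ell-1}r-\binom{\ell-1}m\binom{\ell-1}{r-1}\big]$. Since $\ell h=N+N^*$, the degree sum of $\BB$ is at most \eqref{degsum}. So $\BB$ is a basis.

For the last assertion, note that $\II^k_{m,r}$ is spanned by symbols of products of order $k$. Choosing a basis of symbols adapted to the filtration by the $\II^k$, we get orders that sum to the left side of \eqref{star}.
\end{proof}

\subsection*{Computing the algebra}
For a partition $\mu$ of $\ell$, let $\TT_\mu$ be the quotient of $\CC[a,b]$ by the monomials other than the $a^ib^j$ with $i<\mu_{j+1}$. The eigenvector arguments below follow the method of Springer~\cite{Springer}. Degrees and fields of definition are as in \cite{LT}.

\begin{proposition}\label{identify}
If $W$ is coincidental, then $\TT\cong\TT_{(\ell)}$. For $G_{29}$ and $G_{33}$, the algebra $\TT$ is $\TT_{(3,1)}$ and $\TT_{(3,2)}$, respectively. For $G_{34}$, it is $\CC[a,b]/(a^4,a^2b,b^2-\gamma a^3)$ for some $\gamma\in\CC$.
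\end{proposition}

\begin{proof}
By \eqref{euler}, if the monomial $f_i$ occurs in $\theta_j(f_k)$, then $u_k$ occurs in $\lambda_ju_i$.

The claim is trivial for $\ell\le2$. In type $A$ and for $G(n,1,\ell)$, take power sums as the $f_k$. Take $\theta_2=\sum x_i^{n+1}y_i$, which in type $A$ means the projection of $\sum x_i^2y_i$. Then $f_{k+1}$ occurs in $\theta_2(f_k)$ for $k<\ell$, so $\lambda_2$ generates $\TT$.

The remaining coincidental groups \cite[\S2]{RSS} appear in the table, together with the other three groups.
$$
\begin{array}{l|l|l|l}
W&\text{degrees of }W&\text{degrees of }\TT&(d_i;\,d_k)\\\hline
H_3&2,6,10&0,4,8&(6;2)\\
G_{25}&6,9,12&0,3,6&(9;6)\\
G_{26}&6,12,18&0,6,12&(12;6)\\
G_{32}&12,18,24,30&0,6,12,18&(24;12),\ (24;18)\\
G_{29}&4,8,12,20&0,8,12,16&(12;4)\\
G_{33}&4,6,10,12,18&0,6,8,12,14&(10;4),\ (12;6)\\
G_{34}&6,12,18,24,30,42&0,12,18,24,30,36&(30;6),\ (30;12),\ (30;18)
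\end{array}
$$
We claim that for each listed pair, $u_k$ is $u_i$ times an element of degree $d_i-d_k$. This gives the proposition. Indeed, let $a,b$ be elements of the two lowest positive degrees. The claim gives $a^2\ne0$ in all cases, $ab\neq0$ for $G_{32},G_{33},G_{34}$, and $a^3\ne0$ for $G_{34}$. The remaining relations are forced by degrees.

To prove the claim, choose $v\ne0$ at which all basic invariants except $f_i$ vanish. In each case $d_k+e_\ell^*-1<2d_i$. So it suffices to show that row $k$ of the Saito matrix is nonzero at $v$.

Let $X$ be the intersection of the reflecting hyperplanes containing $v$. By Steinberg's theorem \cite{Steinberg}, $X$ is the fixed space of the stabilizer $W_v$. Evaluation at $v$ maps $(S\ot U)^W$ onto $U^{W_v}$ for every representation $U$. Hence the $\theta_j(v)$ span $X$, and the covectors $\psi_s=df_s(v)|_X$ span $X^*$. We must show that $\psi_k\ne0$. This is clear if $X=V$, so assume $X\ne V$.

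The column space of the Saito matrix at $v$ is then a proper subspace stable under $M_{1,1}$. By Lemma~\ref{algebra} it does not contain $\tau_\ell$. So the last row is a combination of the others, and $\psi_1,\ldots,\psi_{\ell-1}$ already span $X^*$. In particular, we are done if $\dim X=\ell-1$.

Let $\zeta$ be a primitive $d_i$-th root of unity. The vectors $v$ and $\zeta v$ have the same invariants, so $wv=\zeta v$ for some $w\in W$. This element preserves $X$, and $\psi_s\circ w=\zeta^{1-d_s}\psi_s$. The space $X$ is defined over the field of definition of $W$, so every conjugate of $\zeta$ over that field is an eigenvalue of $w$ on $X$. The field is $\QQ(\sqrt5)$ for $H_3$, and $\QQ(\sqrt{-3})$ for $G_{25},G_{26},G_{32},G_{33}$.

Counting conjugates gives $\dim X\ge\ell-1$ for the first four groups, and for $G_{33}$ with $d_i=10$. For $G_{33}$ with $d_i=12$, the conjugate $\zeta^7$ must be $\zeta^{1-d_s}$ for some $s<\ell$ with $\psi_s\ne0$. This forces $d_s=6$, as required.

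Finally, let $(n,\ell)=(4,4)$ for $G_{29}$ and $(n,\ell)=(3,6)$ for $G_{34}$, and let $\epsilon$ be a primitive $n$-th root of unity. In the standard models \cite[Ch.~7]{LT}, the reflecting hyperplanes are
$$x_s=\epsilon^cx_{s'},\qquad\text{and}\qquad\sum_s\epsilon^{c_s}x_s=0\quad\text{with}\quad\sum_sc_s\equiv0\pmod n.$$
Take $v=(1,\rho,\ldots,\rho^{\ell-2},0)$, where $\rho$ is a primitive root of unity of the prime order $\ell-1$. It is an eigenvector of an $(\ell-1)$-cycle, and $d_i$ is the only degree divisible by $\ell-1$. So the other basic invariants vanish at $v$.

This vector lies on no hyperplane of the first kind. Since $\rho$ has degree $\ell-2$ over $\QQ(\epsilon)$, a hyperplane of the second kind contains $v$ only if $c_1\equiv\cdots\equiv c_{\ell-1}$. As $n$ divides $\ell$, this forces $c_\ell\equiv c_1$. So $v$ lies on exactly one hyperplane, and $\dim X=\ell-1$.
\end{proof}

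\section{Linear algebra for monomial algebras}\label{linear}

Here $\TT=\TT_\mu$, with $\Lambda$, $\omega_g$ and $\II$ defined as above. We identify $\wedge^k\TT$ and $\Sym^k\TT$ with the alternating and symmetric tensors in the algebra $\TT^{\ot k}$, and $\Lambda_{m,r}$ with $\Hom(\wedge^m\TT,\wedge^r\TT)$. We ignore nonzero constants that depend only on $m$ and $r$.

For $m\le r$, the element $\omega_{g_1}\cdots\omega_{g_m}\eta_{h_1}\cdots\eta_{h_{r-m}}$ is then the map
\begin{equation}\label{phig}
\phi_g:\alpha\longmapsto\Alt\big(g\cdot(\alpha\ot1)\big),
\end{equation}
where $g\in\Sym^m\TT\ot\wedge^{r-m}\TT$ is the symmetric product of the $g_i$ tensored with the wedge of the $h_i$.

\begin{lemma}\label{top}
For $m\le r$, we have $\dim\II^m_{m,r}\ge\ell!/\big(m!\,(r-m)!\,(\ell-r)!\big)$. In particular, \eqref{star} holds for $m=1$.
\end{lemma}

\begin{proof}
Let $\int:\TT^{\ot\ell}\to\wedge^\ell\TT\cong\CC$ be antisymmetrization. Let $H$ be the quotient of $\TT^{\ot\ell}$ by the radical of the form $\int gg'$. Equivalently, $H$ is the quotient of $\CC[a_1,b_1,\ldots,a_\ell,b_\ell]$ by the annihilator, under differentiation, of $\det(a_s^ib_s^j)$, where $a^ib^j$ runs over the monomial basis of $\TT$. This is the Garsia--Haiman module \cite{GH}. Haiman's $n!$ theorem \cite{Haiman} states that it affords the regular representation of $\SG_\ell$. In particular, power sums of positive degree vanish in $H$.

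Split the tensor factors into blocks of sizes $m,r-m,\ell-r$. Let $U\subseteq H$ consist of the elements that are symmetric, alternating and symmetric in the three blocks, respectively. Let $U'$ consist of those with the opposite signs. The form pairs $U$ and $U'$ perfectly, and $\dim U$ is the stated multinomial coefficient.

The symmetric tensors of a block are generated by its power sums. In $H$, these are the negatives of the power sums of the other two blocks combined. So $U$ is the image of $\Sym^m\TT\ot\wedge^{r-m}\TT\ot1$, and $U'$ is the image of $\wedge^m\TT\ot1\ot\wedge^{\ell-r}\TT$. Since
$$\textstyle\int(g\ot1)(\alpha\ot1\ot\beta)=\phi_g(\alpha)\wedge\beta,$$
the equation $\phi_g=0$ forces $g\ot1$ to vanish in $U$. Thus the $\phi_g$ span a space of dimension at least $\dim U$.
\end{proof}

\begin{lemma}\label{r2}
If $1,a,b$ are independent in $\TT$, then \eqref{star} holds for $r=2$.
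\end{lemma}

\begin{proof}
The space $R=\II^2_{2,2}$ is the image of the algebra $\Sym^2\TT$ in $\End(\wedge^2\TT)$. By Lemma~\ref{top}, $\dim R\ge\binom\ell2$. An alternating polynomial in $(a_1,b_1),(a_2,b_2)$ is a combination of $a_1-a_2$ and $b_1-b_2$ with symmetric coefficients. So $1\wedge a$ and $1\wedge b$ generate $\wedge^2\TT$ over the commutative algebra $R$.

Let a bar denote setting $\xi_p=0$ for the $\ell-3$ monomials $p\ne1,a,b$. Since $s\in R$ is determined by its values on the two generators, the bar is injective on $R$. Moreover,
$$\overline{\xi_aR+\xi_bR}=\xi_1\xi_a\xi_b\wedge^2\TT.$$
Multiply $R$ and $\xi_aR+\xi_bR$ by monomials in the other $\xi_p$, and take terms of lowest order in those variables. This gives
$$\dim\II^2_{m,2}\ge\tbinom\ell2\Big[\tbinom{\ell-3}{m-2}+\tbinom{\ell-3}{m-3}\Big]=\tbinom\ell2\tbinom{\ell-2}{m-2}.$$

Next define an odd derivation $\Phi$ of $\Lambda$ by $\Phi\xi_p=0$ and $\Phi\eta_g=\omega_g$. Commutativity of $\TT$ gives $\Phi\omega_g=0$, so $\Phi^2=0$. Contraction $\iota$ with $1\in\TT$ satisfies $\Phi\iota+\iota\Phi=r$ on $\Lambda_{m,r}$. So the complex $(\Lambda_{\bullet,2},\Phi)$ is exact, and $\dim\Phi(\Lambda_{m-1,2})=\binom\ell2\binom{\ell-1}{m-1}$.

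This image lies in $\II_{m,2}\cap\ker\Phi$, while $\Phi(\II_{m,2})=\II^2_{m+1,2}$. Hence
$$\dim\II_{m,2}+\dim\II^2_{m,2}\ge\tbinom\ell2\Big[\tbinom{\ell-1}{m-1}+\tbinom{\ell-2}{m-1}+\tbinom{\ell-2}{m-2}\Big]=c_{m,2}.\qedhere$$
\end{proof}

\begin{lemma}\label{24}
For $\mu=(4,2)$, the inequality \eqref{star} holds in bidegree $(2,4)$.
\end{lemma}

\begin{proof}
Here $c_{2,4}=300$ and $\dim\Lambda_{2,4}=225$, and Lemma~\ref{top} gives $\dim\II^2_{2,4}\ge90$. So we must show that $C=(\Lambda/\II)_{2,4}$ has dimension at most $15$.

Identify $\wedge^r\TT$ with $\wedge^{6-r}\TT^*$, so that $\Lambda=\wedge(\TT^*\ot\CC^2)$. This is a module for $\mathfrak{sl}_2\ot\TT$, in which the raising operator tensored with $g$ acts as $\omega_g$, up to sign. Thus $C$ is a quotient of the zero weight space $\wedge^2\TT^*\ot\wedge^2\TT^*$. Write $\la\alpha,\beta\ra$ for the class of $\alpha\ot\beta$, and omit wedge signs. The defining relations are
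\begin{equation}\label{plucker}
\la u\,(gx),\,yz\ra+\la u\,(gy),\,zx\ra+\la u\,(gz),\,xy\ra=0\qquad(u,x,y,z\in\TT^*,\ g\in\TT).
\end{equation}
A functional on $C$ is a weight zero vector killed by all raising operators. It is therefore invariant under $\mathfrak{sl}_2$, and so under $\mathfrak{sl}_2\ot\TT$. It follows that $\la\,,\ra$ is symmetric, and that each $g\in\TT$, acting as a derivation, is self-adjoint. In particular, the ring $\Sigma$ of symmetric polynomials in $a_1=a\ot1$ and $a_2=1\ot a$ acts by self-adjoint operators.

Let $v_0,v_1,v_2,v_3,w_0,w_1$ be dual to $a^3,a^2,a,1,ab,b$. Then $a$ raises subscripts, $bw_j=v_{j+2}$, and $bv_i=0$. We use the following facts.
\begin{itemize}
\item The span of the $v_iv_j$ is $\Sigma\,v_0v_1$. Also $h_k\cdot v_0v_1=v_0v_{k+1}$, where $h_k\in\Sigma$ is the complete symmetric polynomial.
\item The span of the $v_iw_j$ is $\Sigma\,v_0w_0+\Sigma\,v_0w_1$.
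\item The ideal $\Sigma_+$ kills $w_0w_1$.
\end{itemize}
Put $\rho_1=b\cdot w_0w_1=v_2w_1-v_3w_0$ and $\rho_2=(ab)\cdot w_0w_1=v_3w_1$. We sort the spanning elements of $C$ by the number of letters $w$.

\smallskip
\emph{Four or three letters.} These are spanned by the three elements $\la w_0w_1,\beta\ra$ with $\beta=w_0w_1$, $v_0w_0$, $v_0w_1$.

\smallskip
\emph{Two letters.} These are spanned by $\la v_0v_1,w_0w_1\ra$, the eight elements $\la v_0w_0,v_iw_j\ra$, and the $\la v_0w_1,v_kw_1\ra$. By \eqref{plucker} with $g=a$ and $(u,x,y,z)=(v_0,v_k,w_0,w_1)$, the last element equals $\la v_0v_{k+1},w_0w_1\ra$, so it is redundant. Moreover $\la v_0w_0,\rho_j\ra=\la v_0v_{j+1},w_0w_1\ra=0$ for $j=1,2$. So seven elements suffice.

\smallskip
\emph{One letter.} These are spanned by the eight elements $\la v_0v_1,v_iw_j\ra$. Since $b$, $ab$ and $h_3$ kill $v_0v_1$, it pairs to zero with $\rho_1$, $\rho_2$ and $h_3\cdot v_0w_0=v_3w_0+v_2w_1$. Hence it pairs to zero with $v_3w_0$, $v_2w_1$ and $v_3w_1$. Self-adjointness of $b$ gives $\la v_0v_2,v_0w_1\ra=\la v_0w_0,v_0v_3\ra$. Moving $h_1$ and $h_2$ across turns this into
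$$\la v_0v_1,v_1w_1\ra=\la v_0v_1,\,v_2w_0+v_1w_1\ra.$$
So $v_0v_1$ also pairs to zero with $v_2w_0$, and four elements suffice.

\smallskip
\emph{No letters.} These are spanned by the $\la v_0v_1,v_iv_j\ra$. Since $v_iv_{j+2}=b\cdot v_iw_j$, only $\la v_0v_1,v_0v_1\ra$ can be nonzero.

\smallskip
Altogether $\dim C\le3+7+4+1=15$.
\end{proof}

\section{The group $G_{31}$}\label{G31}

This group is not a duality group. Its exponents are $7,11,19,23$ and its coexponents are $1,13,17,29$. Its reflections form one conjugacy class, so $\Delta$ is irreducible, of degree $120$.

\begin{proposition}\label{G31case}
For $W=G_{31}$, we have $Q=0$.
\end{proposition}

\begin{proof}
By Corollary~\ref{range}, it suffices to treat $M_{1,2}$. By \cite[Thm.~11.1]{RS}, the module $M_{1,1}$ has a basis consisting of the $d\theta_j$ and the $df_i\,\theta_j$ with $\min(i,j)\le2$. Hence
$$\Hilb(M_{1,1}/F)=(1+q^{12}+q^{16}+q^{28}-q^{36}-q^{40}-q^{48}-q^{52})\Hilb(S^W).$$
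The determinant of the inclusion $F\subset M_{1,1}$ has degree $120$ and divides a power of $\Delta$, so it equals $\Delta$ up to a scalar.

Let $E^*$ be the dual of $E$, with dual basis $\theta_j^*$ of degrees $-e_j^*$. It contains $T^*=M_{1,0}$, also with determinant $\Delta$. Thus $M_{1,1}/F$ and $E^*/T^*$ are torsion-free modules of rank one over $S^W/(\Delta)$. From the degrees,
$$\Hilb(E^*/T^*)=q^{-29}\Hilb(M_{1,1}/F).$$

The map $\phi\mapsto\theta_4^*\circ\phi$ induces a map $M_{1,1}/F\to E^*/T^*$ of degree $-29$. It is nonzero, since it sends the identity to $\theta_4^*\notin T^*$. So it is injective, and the Hilbert series show that it is bijective. Since $T^*\subseteq\mm E^*$, the four forms $\psi_j=\theta_4^*\circ d\theta_j$ generate $E^*$. In particular they are $K$-independent.

Over $K$ we have $d\theta_j\equiv\psi_j\theta_4$ modulo $\theta_1,\theta_2,\theta_3$. Therefore the $24$ products
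$$d\theta_j\,\theta_k\quad(k\le3),\qquad df_i\,\theta_k\theta_{k'}\quad(k<k'\le3)$$
are $K$-independent. Their degrees sum to $(3\cdot56+4\cdot31)+(3\cdot60+4\cdot62)=720$, which is \eqref{degsum}. So they form a basis of $M_{1,2}$.
\end{proof}

\section{Proof of Theorem~\ref{generation}}\label{proof1}

\begin{proof}
For a direct product of groups, $M$ is the tensor product of the algebras of the factors. The trivial group on a line satisfies the theorem. So we may assume that $W$ is irreducible, and by Corollary~\ref{range} that $\ell\ge4$.

Real groups are covered by Proposition~\ref{realcase}, monomial groups by Proposition~\ref{monomial}, and $G_{31}$ by Proposition~\ref{G31case}. By the classification, only the duality groups $G_{29},G_{32},G_{33},G_{34}$ remain.

By Proposition~\ref{identify}, the first three have $\TT=\TT_\mu$ with $\mu=(3,1),(4),(3,2)$. For $G_{34}$, the algebras with $\gamma\ne0$ are isomorphic to one another, and $\gamma=0$ gives $\TT_{(4,2)}$. Each $\dim\II^k_{m,r}$ is the rank of a matrix that is polynomial in $\gamma$. So \eqref{star} for $\TT_{(4,2)}$ implies \eqref{star} for every $\gamma$.

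Now apply Proposition~\ref{criterion}. Lemma~\ref{top} gives $Q_{1,r}=0$ for all four groups, and Lemma~\ref{r2} gives $Q_{m,2}=0$ for $G_{33}$ and $G_{34}$. The only bidegree left in Corollary~\ref{range} is $(2,3)$ for $G_{34}$. There $Q_{2,2}=0$, and $Q_{2,4}=0$ by Lemma~\ref{24}. So $Q_{2,3}=0$ by Lemma~\ref{neighbors}(c).
\end{proof}

\begin{corollary}\label{graded}
For every duality group, $M/\mm M\cong\bigoplus_k\II^k/\II^{k+1}$ as algebras. A set of products is an $S^W$-basis of $M$ if and only if, for each $k$, the symbols of those of order $k$ give a basis of $\II^k/\II^{k+1}$.
\end{corollary}

\begin{proof}
Specialize as in Proposition~\ref{criterion}. The entries of the Saito matrix have degree less than $2h$, so $\theta_j$ becomes exactly $(h/e_j^*)\,t\,\eta_{\lambda_j}$. In particular $\Delta$ remains nonzero. By \eqref{sandwich}, $M/(f_1,\ldots,f_{\ell-1})M$ therefore embeds in $\CC[t]\ot\Lambda$.

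By Theorem~\ref{generation}, the image is generated over $\CC[t]$ by the $\xi_p$, $t\eta_g$ and $\omega_g$. In bidegree $(m,r)$ it is $\bigoplus_{j\ge0}t^j\II^{r-j}_{m,r}$, where $\II^k=\Lambda$ for $k\le0$. Reducing modulo $t$ gives the isomorphism, and Nakayama's lemma gives the statement about bases.
\end{proof}

\section{Coincidental groups and proof of Theorem~\ref{freeness}}\label{proof2}

\begin{proof}[Proof of (a)]
By Proposition~\ref{identify}, $\TT=\CC[a]/(a^\ell)$, and $\lambda_j$ is a nonzero multiple of $a^{j-1}$. The forms $df_1,\ldots,df_{\ell-r}$ span the annihilator of $\TT_{<r}=\operatorname{span}\{1,a,\ldots,a^{r-1}\}$.

Multiply the proposed basis elements by the monomials in $df_1,\ldots,df_{\ell-r}$. In bidegree $(m,r)$, the number of resulting products of order $k$ is
$$\tbinom{\ell-r}{m-k}\tbinom{\ell-r+k}k\tbinom\ell{r-k}=\tbinom\ell r\tbinom rk\tbinom{\ell-r}{m-k}.$$
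This counts the pairs of subsets of $\{1,\ldots,\ell\}$ of sizes $m$ and $r$ that meet in $k$ elements. So there are $\dim\Lambda_{m,r}$ products, and their orders sum to $c_{m,r}$. By Proposition~\ref{criterion}, it remains to prove that their symbols are independent.

Since $\Lambda$ is free over the exterior algebra on $df_1,\ldots,df_{\ell-r}$, it suffices to prove that the symbols of the proposed basis elements are independent modulo these forms. For fixed $k$, this means that the corresponding maps \eqref{phig} are independent on $\wedge^k\TT_{<r}$.

Write $\TT^{\ot r}=\CC[z_1,\ldots,z_r]/(z_i^\ell)$. Split the variables into the first $k$, denoted $z'$, and the rest, denoted $z''$. Let $\mathsf v,\mathsf v',\mathsf v''$ be the Vandermonde determinants in $z,z',z''$. The tensors $g$ in question span the same space as the $\gamma\mathsf v''$, where $\gamma$ runs over the products of Schur polynomials
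$$s_\nu(z')\,s_\kappa(z''),\qquad\nu\subseteq k\times(\ell-r),\quad\kappa\subseteq(r-k)\times(\ell-r+k).$$
The space $\wedge^k\TT_{<r}$ has basis $s_\pi(z')\mathsf v'$ with $\pi\subseteq k\times(r-k)$.

We use standard facts about Grassmann bundles \cite{FP}. Let $Y$ be the variety of flags $U''\subseteq U\subseteq\CC^\ell$ of dimensions $r-k$ and $r$. Let $z''$ and $z'$ be the Chern roots of the duals of $U''$ and $U/U''$. The projection to $\operatorname{Gr}(r-k,\ell)$ shows that the listed $\gamma$ form a basis of $H^*(Y)$. The projection $\rho:Y\to\operatorname{Gr}(r,\ell)$ shows that the $s_\pi(z')$ form a basis of $H^*(Y)$ over $H^*(\operatorname{Gr}(r,\ell))$.

Multiplication by $\mathsf v$ identifies $H^*(\operatorname{Gr}(r,\ell))$ with $\wedge^r\TT$. The symmetrization formula for the Gysin map gives, up to a nonzero constant,
$$\phi_{\gamma\mathsf v''}\big(s_\pi(z')\mathsf v'\big)=\Alt\big(\gamma\,s_\pi(z')\,\mathsf v'\mathsf v''\big)=\mathsf v\cdot\rho_*\big(\gamma\,s_\pi(z')\big).$$
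If this vanishes for all $\pi$ and some $\gamma$ in the span of the listed products, then $\gamma$ is orthogonal to all of $H^*(Y)$. So $\gamma=0$ by Poincar\'e duality.
\end{proof}

\begin{proof}[Proof of (b)]
Suppose that $M_r$ is $R_r$-free. Homogeneous basis elements are not killed by $df_1\cdots df_{\ell-r}$, so they have $m\le r$. Hence $M_{\ell,r}=df_1\cdots df_{\ell-r}\,M_{r,r}$. On the other hand, $d\theta_E=\sum df_i\,\tau_i$, so Lemma~\ref{neighbors}(a) gives $M_{\ell,r}=S^W\ot\Lambda_{\ell,r}$. Therefore evaluation at $\tau_{\ell-r+1}\wedge\cdots\wedge\tau_\ell$ maps $M_{r,r}$ onto $\wedge^rT$.

Take $r=1$. By (RS2) and $E\subseteq\mm T$, the $d\theta_j(\tau_\ell)$ give a basis of $T/\mm T$. So the numbers $e_j^*-h$ are a permutation of the $-e_i$, and $W$ is a duality group.

Now take $r=2$. By Theorem~\ref{generation}, the image of $M_{2,2}$ in $\Lambda$ is the algebra $\II^2_{2,2}$, which is generated by the elements of $\TT$ acting as derivations. So $\wedge^2\TT$ is cyclic over this algebra.

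Let $\mathfrak n$ be the maximal ideal of $\TT$. Define a surjection $\wedge^2\TT\to\mathfrak n/\mathfrak n^2$ by sending $\wedge^2\mathfrak n$ to zero and $1\wedge g$ to $g$ for $g\in\mathfrak n$. It kills the image of each derivation coming from $\mathfrak n$. Hence $\dim\mathfrak n/\mathfrak n^2\le1$, and $\TT$ is generated by one homogeneous element. Its degrees $h-d_i$ are then in arithmetic progression.
\end{proof}

\section{Remarks and questions}\label{questions}

\subsection*{Is there a case-free proof?}
The argument of Section~\ref{real} needs an invariant Laplacian, and we do not know a substitute for nonreal groups. The inequality \eqref{star} is not a formal consequence of commutativity. For $\TT=\CC[a,b,c]/(a,b,c)^2$, the space $(\Lambda/\II)_{1,3}$ is the symmetric square of the $\TT$-module $\TT^*$. It has dimension at least $6$, whereas \eqref{star} requires at most $4$. Does \eqref{star} hold in all bidegrees for every $\TT_\mu$?

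\subsection*{Other bases}
The basis in Theorem~\ref{freeness} consists of products, and works for any choice of basic invariants and derivations. It is different from the basis of differential operators conjectured in \cite[\S4]{RSS}, which we have not addressed here.

\section{Appendix: The monomial groups}

\begin{proposition}\label{monomial}
For $W=G(n,p,\ell)$ with $n\ge2$, we have $Q=0$.
\end{proposition}

\begin{proof}
For a supercommutative $\CC$-algebra $R$, the algebra $(R^{\ot\ell})^{\SG_\ell}$ is generated by the power sums $\pi(u)=\sum_iu^{(i)}$, where $u^{(i)}$ denotes $u\in R$ placed in the $i$-th factor. This follows by induction on the number of factors different from $1$ in a symmetrized tensor.

Grade $A=\CC[x]\ot\wedge(dx,y)$ by $\mathbb Z/n\mathbb Z$, giving $x$ and $dx$ weight $1$ and $y$ weight $-1$. Taking invariants of the diagonal subgroup first, we get
$$M=\bigoplus_jM^{(j)},\qquad M^{(j)}=(A_j^{\ot\ell})^{\SG_\ell},$$
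where $j$ runs over the multiples of $n/p$ with $0\le j<n$. Power sums of elements of $A_0$ have $r\le1$, so $M^{(0)}\subseteq B$ by \eqref{known}.

Let $j\ge1$. Put $z=x^n$, $\alpha=dx/x$, $\beta=xy$ and $\varepsilon=\beta/z$. Put $R=\CC[z]\ot\wedge(\alpha,\beta)$, so that $R=A_0\oplus\CC\alpha$. Listing monomials shows that
$$A_j=x^jR\quad\text{for }j<n-1,\qquad A_{n-1}=x^{n-1}(R\oplus\CC\varepsilon).$$
Let $P=(x_1\cdots x_\ell)^j\in S^W$. Since $\pi(\alpha)^2=0$ and $jP\,\pi(\alpha)=dP$, we have
$$P\,(R^{\ot\ell})^{\SG_\ell}=M^{(0)}P+M^{(0)}dP\subseteq B.$$
This settles the case $j<n-1$.

Let $j=n-1$. The odd element $\varepsilon$ occurs at most once in a symmetric tensor. So it remains to treat the elements $P\sum_i\varepsilon^{(i)}g_i$, where $g_i$ is a fixed polynomial in the differences $\pi(u)-u^{(i)}$, and $u$ runs over $\alpha$ and the nonconstant monomials of $A_0$.

Such a monomial is divisible by $z$ or $\beta$, so $\varepsilon u\in R$. Modulo $P\,(R^{\ot\ell})^{\SG_\ell}$, we may therefore replace $\pi(u)-u^{(i)}$ by $\pi(u)$ for these $u$. What remains is an $M^{(0)}$-combination of
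$$P\sum_i\varepsilon^{(i)}\qquad\text{and}\qquad P\sum_{i\ne k}\varepsilon^{(i)}\alpha^{(k)}.$$
Both lie in $M_1$, and hence in $B$ by \eqref{known}.
\end{proof}

\end{document}
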